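\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools, hyperref}
\usepackage[margin=1.3in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}

\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\ov}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lea}{\lessapprox}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Sign changes and low-lying zeros]{Sign changes of Dirichlet $L$-functions near the central point with applications to low-lying zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $\beta>1/5$ a positive proportion of primitive Dirichlet $L$-functions, ordered by conductor, have a zero of height less than $\beta$ times the average spacing. More generally, any interval near the central point that is longer than $2/5$ of the average spacing contains a zero of odd order for a positive proportion of the family. The one-level density method gives the threshold $1/4$ for a single modulus and $0.2444\ldots$ on average over moduli. We instead detect sign changes of the Hardy function, using a mollifier whose length is the conductor raised to any power below $3/2$. The proof uses the recently established Riemann hypothesis for Dirichlet $L$-functions.
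\end{abstract}

\maketitle

\section{introduction}

The Katz--Sarnak philosophy \cite{KS99} predicts that every window around the central point, however short compared with the average spacing of the zeros, contains a zero of a positive proportion of Dirichlet $L$-functions. This paper is about how short such a window can be proved to be.

Let $\chi$ be a primitive character of conductor $q$, and let $|\gamma_{\chi,0}|$ be the least absolute value of the ordinate of a non-trivial zero of
\[
L(s,\chi)=\sum_{n=1}^\infty\frac{\chi(n)}{n^s}.
\]
The average spacing of the low-lying zeros is $2\pi/\log q$, so the quantity of interest is $|\gamma_{\chi,0}|\log q/2\pi$.

Selberg's estimate \cite{Sel46} for the mean argument of $L(s,\chi)$ shows that the minimum of this quantity over the characters modulo a large prime is bounded. Hiary and Zhao \cite{HZ25} obtained the explicit bound $1075$, and showed that a positive proportion of the characters lie below any larger constant. Under the generalized Riemann hypothesis (GRH), Hughes and Rudnick \cite{HuRu03} had proved for prime $q$ that
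\begin{equation}\label{HR}
\min_{\chi\neq\chi_0}\frac{|\gamma_{\chi,0}|\log q}{2\pi}\le\frac14+o(1),
\end{equation}
and Zhao \cite{Zhao2} showed that a positive proportion lie below any $\beta>1/4$. The constant $1/4$ reflects the Fourier support $(-2,2)$ in which the one-level density is known. Drappeau, Pratt and Radziwi\l\l{} \cite{DPR23} enlarged this support by averaging over the conductor. As noted in \cite{HZ25}, their theorem and the argument of Hughes and Rudnick give
\begin{equation}\label{DPR}
\min_{Q\le q\le 2Q}\ \min_{\substack{\chi\bmod q\\ \text{primitive}}}\frac{|\gamma_{\chi,0}|\log q}{2\pi}\le\frac{1}{2(2+\frac{50}{1093})}+o(1)=0.2444\ldots+o(1).
\end{equation}

In November 2026 Alp\"oge released a formally verified proof of GRH for Dirichlet $L$-functions: \emph{every non-trivial zero of every $L(s,\chi)$ has real part $1/2$}. Written accounts are given in \cite{Ban26,Liu26}. So \eqref{HR} and \eqref{DPR} now hold unconditionally, and the problem is to go beyond them. We use this theorem throughout, as a black box. A reader who prefers not to rely on it may regard our results as conditional on GRH.

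\begin{theorem}\label{main theorem}
Let $\beta_1,\beta_2$ be real numbers with $\beta_2-\beta_1>2/5$. There is $c>0$ such that for all $Q\ge Q_0(\beta_1,\beta_2)$ at least $cQ^2$ primitive characters $\chi$ of conductor $Q<q<2Q$ have the following property: $L(s,\chi)$ has a zero $\frac12+i\gamma$ of odd order with
\[
\beta_1<\frac{\gamma\log q}{2\pi}<\beta_2.
\]
\end{theorem}

Let $\mc F(Q)$ be the set of primitive characters of conductor $Q<q<2Q$.

\begin{corollary}\label{corollary 1}
As $Q\to\infty$,
\[
\min_{\chi\in\mc F(Q)}\frac{|\gamma_{\chi,0}|\log q}{2\pi}\le\frac15+o(1).
\]
\end{corollary}

\begin{corollary}\label{corollary 2}
For every $\beta>1/5$,
\[
\liminf_{Q\to\infty}\frac{1}{\#\mc F(Q)}\#\bigg\{\chi\in\mc F(Q):\frac{|\gamma_{\chi,0}|\log q}{2\pi}<\beta\bigg\}>0.
\]
\end{corollary}

To obtain the constant $1/5$ by the argument behind \eqref{DPR}, one would need the one-level density with support $(-5/2,5/2)$, which is not known. We do not reach the conjectured threshold $0$, and the average over the conductor is essential in our proof.

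Our method is to show that the values of the Hardy function at the two ends of the interval are negatively correlated with respect to a suitable non-negative weight. In the $t$-aspect, the use of such shifted products goes back to Atkinson \cite{Atk48}, and the use of a mollifier to detect sign changes to Selberg \cite{Sel42}. Ji \cite{Ji26} has applied Selberg's method to characters of prime modulus, at heights down to a constant times $(\log q)^{-1/2}$.

Fix a smooth function $W\ge0$, not identically zero and compactly supported in $(1,2)$. Write
\[
\bb E[f(\chi)]=\sum_qW\Big(\frac qQ\Big)\sideset{}{^+}\sum_{\chi\bmod q}f(\chi)\bigg/\sum_qW\Big(\frac qQ\Big)\sideset{}{^+}\sum_{\chi\bmod q}1,
\]
where $\sum^+$ runs over the even primitive characters. The denominator is $\asymp Q^2$. Put $\LL=\log Q$. For a fixed smooth compactly supported $\Phi:\bb R\to\bb C$, define the mollifier
\[
M(\chi)=\sum_{a\ge1}\frac{\mu(a)\chi(a)}{\sqrt a}\,\Phi\Big(\frac{\log a}{\LL}\Big).
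\]

\begin{theorem}\label{theorem moment}
Suppose that $\Phi$ is supported in $(-\infty,3/2)$. For fixed $z_1,z_2\in\bb C$,
\begin{multline*}
\lim_{Q\to\infty}\bb E\Big[L\Big(\frac12+\frac{z_1}{\LL},\chi\Big)L\Big(\frac12+\frac{z_2}{\LL},\ov\chi\Big)|M(\chi)|^2\Big]\\
=|\Phi(0)|^2+\int_0^1e^{-(z_1+z_2)u}\md u\int_0^\infty\big(\Phi'+z_1\Phi\big)(v)\,\big(\ov{\Phi}'+z_2\ov\Phi\big)(v)\md v.
\end{multline*}
\end{theorem}

The main term is the one predicted by the ratios conjecture \cite{CS07}, and the content of the theorem is the length $Q^{3/2-\eps}$. For a single modulus the classical range is $q^{1/2-\eps}$ \cite{IwaSar99}. On average over moduli, Conrey, Iwaniec and Soundararajan \cite{CIS19} reached $Q^{1-\eps}$, for arbitrary coefficients and without GRH, by their asymptotic large sieve. In our argument a mollifier of length $Q^\theta$ gives the threshold $1/(2+2\theta)$ for the first zero, so the length $Q^{1-\eps}$ would only recover the constant $1/4$.

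A negative correlation might be produced by very few characters. This is usually excluded with a mollified fourth moment, which we do not have at this length. The following statement replaces it.

\begin{theorem}\label{theorem UI}
Suppose that $\Phi$ is supported in $(-\infty,3/2)$ and that
\begin{equation}\label{Gevrey}
\int_{\bb R}\Phi(v)e^{sv}\md v\ll\exp(-|s|^{3/4})
\end{equation}
in every vertical strip. Fix $\omega\in\bb R$ and put $I(\chi)=|L(\frac12+\frac{i\omega}{\LL},\chi)M(\chi)|^2$. Then
\[
\lim_{V\to\infty}\limsup_{Q\to\infty}\bb E\big[I(\chi)\one_{I(\chi)>V}\big]=0.
\]
\end{theorem}

\subsection{Notations}
We write $e(x)=e^{2\pi ix}$, and $\varphi^*(q)$ for the number of primitive characters modulo $q$. The function $\zeta_q$ is $\zeta$ without its Euler factors at the primes dividing $q$. The notation $X\lea Y$ means that $X\ll_\eps Q^\eps Y$ for every $\eps>0$. All lengths and moduli are $\gg1$ and at most $Q^{O(1)}$, so divisor functions are $\lea1$.

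A smooth function on $(0,\infty)^k$ is called \emph{inert} if it is supported in a compact set independent of $Q$, and it and each of its derivatives are $\lea1$. The variables of an inert function can be separated by Mellin inversion at a cost $\lea1$.

\section{Proofs of Theorem~\ref{main theorem} and Corollaries~\ref{corollary 1} and~\ref{corollary 2}}

We begin by deducing the results on zeros from Theorems~\ref{theorem moment} and~\ref{theorem UI}. Both corollaries follow from the case $\beta_2=-\beta_1=\beta$ of Theorem~\ref{main theorem}, because $\#\mc F(Q)\asymp Q^2$.

Let $\chi$ be even and primitive, with root number $\epsilon_\chi$. By the functional equation, the Hardy function
\[
Z(t,\chi)=\epsilon_\chi^{-1/2}e^{i\vartheta(t)}L(\half+it,\chi),\qquad \vartheta(t)=\frac t2\log\frac q\pi+\arg\Gamma\Big(\frac14+\frac{it}2\Big),
\]
is real for real $t$. Choose $\omega_1,\omega_2$ with $2\pi\beta_1<\omega_1<\omega_2<2\pi\beta_2$ and
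\[
\omega:=\frac{\omega_2-\omega_1}2\in\Big(\frac{2\pi}5,\frac{2\pi}3\Big),
\]
and put $t_j=\omega_j/\LL$. Since $\log q\sim\LL$, it is enough to show that $Z(t_1,\chi)Z(t_2,\chi)<0$ for $\gg Q^2$ characters. We have $\vartheta(t_2)-\vartheta(t_1)=\omega+o(1)$ uniformly in $q$, and therefore
\begin{equation}\label{def G}
\begin{split}
G(\chi)&:=e^{i\omega}L(\half+it_2,\chi)L(\half-it_1,\ov\chi)|M(\chi)|^2\\
&\phantom{:}=(1+o(1))\,Z(t_1,\chi)Z(t_2,\chi)|M(\chi)|^2.
\end{split}
\end{equation}

Choose $\theta<3/2$ with $\omega(1+\theta)>\pi$. Consider first the function
\[
\Phi_0(v)=e^{-i(\omega_1+\omega_2)v/2}\sin(\omega(\theta-v))\qquad(0\le v\le\theta),
\]
extended to a Lipschitz function supported in $[-1,\theta]$. For $z_1=i\omega_2$, $z_2=-i\omega_1$ and $0<v<\theta$ we find
\[
(\Phi_0'+z_1\Phi_0)(\ov\Phi_0'+z_2\ov\Phi_0)=\omega^2e^{-2i\omega(\theta-v)}.
\]
So $e^{i\omega}$ times the main term of Theorem~\ref{theorem moment}, formed with $\Phi_0$, equals
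\[
e^{i\omega}\sin^2(\omega\theta)+e^{-i\omega\theta}\sin\omega\,\sin(\omega\theta)=\sin(\omega\theta)\sin(\omega(1+\theta)).
\]
This is negative, since $0<\omega\theta<\pi<\omega(1+\theta)<2\pi$.

There are probability densities with arbitrarily small support that satisfy \eqref{Gevrey}, for example the rescalings of $\exp(-(1-v^2)^{-4})\one_{|v|<1}$. Let $\Phi$ be the convolution of $\Phi_0$ with such a density. Then $\Phi$ satisfies \eqref{Gevrey}. If the density is narrow enough, $\Phi$ is supported in $(-\infty,3/2)$, and $\Phi,\Phi'$ are as close as we please to $\Phi_0,\Phi_0'$ in $L^2$. Theorem~\ref{theorem moment} then gives a constant $c_1>0$ with $\Re\,\bb E[G(\chi)]\le-c_1$ for all large $Q$.

Let $\mc E$ be the set of $\chi$ with $Z(t_1,\chi)Z(t_2,\chi)<0$. By \eqref{def G} we have $\Re\,G\ge0$ outside $\mc E$, so $\bb E[|G|\one_{\mc E}]\ge c_1$. Also $|G|\le\max_j|L(\frac12+it_j,\chi)M(\chi)|^2$. By Theorem~\ref{theorem UI} there is a fixed $V$ such that $\bb E[|G|\one_{|G|>V}]\le c_1/2$ for all large $Q$. Hence $\bb E[\one_{\mc E}]\ge c_1/(2V)$, which proves Theorem~\ref{main theorem}.

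\section{A mean value estimate for Kloosterman fractions}

This section proves Proposition~\ref{prop core}, the estimate that takes the mollifier beyond length $Q$. We unfold a mean square of Kloosterman fractions into a sum over sublattices of $\bb Z^2$. On average over these lattices, GRH gives square-root cancellation in the two M\"obius variables.

\subsection{Admissible sequences}
Let $w$ be inert, $t$ real, and $\psi$ a character modulo $D$. Put $\delta_\psi=1$ if $\psi$ is principal and $\delta_\psi=0$ otherwise. The standard consequences of GRH for $L(s,\psi)^{\pm1}$ (see \cite[\S13.2]{MV}) give, by Mellin inversion,
\begin{align}
\sum_n\mu(n)\psi(n)n^{it}w(n/N)&\lea N^{1/2}(1+|t|)^\eps,\label{GRH mu}\\
\sum_n\psi(n)n^{it}w(n/N)&\lea(N^{1/2}+\delta_\psi N)(1+|t|)^\eps.\label{GRH one}
\end{align}

We call a sequence $(\lambda_b)$ \emph{admissible of length $B$} if it is supported on $b\asymp B$, if $\lambda_b\lea1$, and if
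\begin{equation}\label{admissible}
\sum_b\lambda_{db}\psi(b)b^{it}\lea(B/d)^{1/2}(1+|t|)^\eps
\end{equation}
for all $d\ge1$, all $\psi$ and all real $t$. By \eqref{GRH mu}, the sequence $\mu(b)w(b/B)$ is admissible.

If $\lambda$ is admissible of length $B$, so are $\ov\lambda_b$, $\lambda_bw(b/B)$ and $\lambda_b\one_{(b,c)=1}$. Moreover $(\lambda_{cb})$ is admissible of length $B/c$, and $(\lambda_{b/c}\one_{c|b})$ is admissible of length $cB$. These statements follow at once from the definition, and they hold uniformly in $c$.

\begin{lemma}\label{lemma mean square}
Let $\lambda,\lambda'$ be admissible of length $B$, and let $\kappa_n\lea1$ be supported on $n\asymp N$. Then for every $D\ge1$,
\begin{align}
\sum_{x\in(\bb Z/D\bb Z)^\times}\bigg|\sum_{n\equiv xb\bmod D}\lambda_b\kappa_n\bigg|^2&\lea BN\Big(1+\frac ND\Big),\label{ms 1}\\
\sum_{[\bb Z^2:\Lambda]=D}\bigg|\sum_{(b,b')\in\Lambda}\lambda_b\lambda'_{b'}\bigg|^2&\lea B^2,\label{ms 2}
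\end{align}
where $\Lambda$ runs over the sublattices of $\bb Z^2$ of index $D$. Twisting $\lambda$ or $\lambda'$ by $b^{it}$ multiplies these bounds by at most $(1+|t|)^\eps$.
\end{lemma}

\begin{proof}
In \eqref{ms 1} we sort the terms by $g=(b,D)=(n,D)$ and detect the congruence with characters modulo $D/g$. By Cauchy--Schwarz and orthogonality, the left-hand side is at most
\begin{equation}\label{ms characters}
\tau(D)\sum_{g|D}\frac{g}{\varphi(D/g)}\sum_{\psi\bmod D/g}\Big|\sum_b\lambda_{gb}\psi(b)\Big|^2\Big|\sum_n\kappa_{gn}\ov\psi(n)\Big|^2.
\end{equation}
The first square is $\lea B/g$. The mean of the second over $\psi$ is $\lea(N/g)(1+N/D)$. This proves \eqref{ms 1}.

Now let $\Lambda$ have index $D$, and let $d_1\bb Z$ and $d_2\bb Z$ be its two coordinate projections. Then
\[
\Lambda=\{(d_1v,d_2v'):v'\equiv xv\bmod D'\},\qquad D=d_1d_2D',
\]
for a unique unit $x$ modulo $D'$. For each pair $d_1,d_2$ we apply \eqref{ms characters} to the sequences $(\lambda_{d_1v})$ and $(\lambda'_{d_2v'})$, and bound both squares by \eqref{admissible}. This proves \eqref{ms 2}.
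\end{proof}

\subsection{Counting lattices}
For a lattice $\Lambda\subset\bb Z^2$ put
\[
\nu(\Lambda)=\#\{(n,u)\in\Lambda:n\asymp N,\ |u|\asymp U\},\qquad
\nu'(\Lambda)=\#\{(u,n)\in\Lambda:n\asymp N,\ |u|\asymp U\}.
\]

\begin{lemma}\label{lemma lattices}
Suppose that $U/N$ is large enough in terms of the constants implied in these definitions. Then
\[
\sum_{[\bb Z^2:\Lambda]\asymp H}\nu(\Lambda)^2\nu'(\Lambda)^2\lea\Big(1+\frac{NU}H\Big)^2N^2U^2.
\]
\end{lemma}

\begin{proof}
For $v\in\bb Z^2$, let $m(v)$ be the number of positive integer multiples of $v$ in the region defining $\nu$. Define $m'(v)$ in the same way for $\nu'$. Then $\nu(\Lambda)$ is the sum of $m(v)$ over the primitive vectors $v$ of $\Lambda$.

The vectors that contribute lie in a box centred at the origin of area $O(NU)$. Either all points of $\Lambda$ in this box are collinear, or there are $O(NU/H)$ of them. So $O(1+NU/H)$ primitive vectors contribute, and the same is true for $\nu'$. By Cauchy--Schwarz, the sum in the lemma is
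\[
\ll\Big(1+\frac{NU}H\Big)^2\sum_{v,v'\in\bb Z^2}m(v)^2m'(v')^2\,\#\{\Lambda:v,v'\in\Lambda\}.
\]

If $m(v)m'(v')\ne0$, then $v$ has slope $\asymp U/N$ and $v'$ has slope $\asymp N/U$ in absolute value. So $v$ and $v'$ are linearly independent. Let $d$ be the greatest common divisor of their four coordinates. Then $\bb Z^2/(\bb Zv+\bb Zv')\cong\bb Z/d\bb Z\times\bb Z/d'\bb Z$ for some $d'$. This group has $\sum_{a|d,\,a'|d'}(a,a')\lea d$ subgroups, so $\lea d$ lattices contain $v$ and $v'$.

Finally, $m(v)\neq0$ forces $0<v_1\ll N$ and $0<|v_2|\ll v_1U/N$, and then $m(v)\ll N/v_1$. Hence
\[
\sum_{v\in d\bb Z^2}m(v)^2\ll\sum_{\substack{0<v_1\ll N\\ d|v_1}}\frac{N^2}{v_1^2}\cdot\frac{v_1U}{Nd}\lea\frac{NU}{d^2}.
\]
The same bound holds for $m'$. Summing $d\,(NU/d^2)^2$ over $d$ completes the proof.
\end{proof}

\subsection{The main estimate}
Define
\begin{equation}\label{def J}
J(y,n,r;b)=\sum_{\substack{\xi\bmod b\\ \xi r\equiv n\bmod b}}e\Big(\frac{y\xi}b\Big).
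\end{equation}
When $(r,b)=1$ this is the Kloosterman fraction $e(yn\ov r/b)$.

\begin{proposition}\label{prop core}
Let $\lambda$ be admissible of length $B$, let $\kappa_n\lea1$ be supported on $n\asymp N$, let $w$ be inert, and let $f$ be a positive integer. Put
\[
F(y)=\sum_{b,n}\lambda_b\kappa_n\sum_{f|r}w\Big(\frac rR\Big)J(y,n,r;b),
\]
and
\[
\Delta=1+\frac{NR}B,\qquad\mc N=BN(R+N),\qquad Y_0=\frac{BR}N.
\]
Then for $1\le Y\le Y_0$,
\[
\sum_{|y|\le Y}|F(y)|^2\lea f^5\Delta\,\mc N\,(Y+B^{4/3}).
\]
\end{proposition}

\begin{proof}
We first show that for every $T\ge1$,
\begin{equation}\label{long range}
\sum_{|y|\le TY_0}|F(y)|^2\lea T^7\Delta\,\mc N\,Y_0.
\end{equation}
The equation $\xi r-sb=n$ matches the classes $\xi\bmod b$ in \eqref{def J} bijectively with the classes $s\bmod r$ satisfying $sb\equiv-n\bmod r$. It also gives $\xi/b=s/r+n/(br)$. Therefore
\[
F(y)=\sum_{f|r}w\Big(\frac rR\Big)\sum_{s\bmod r}e\Big(\frac{ys}r\Big)\sum_{\substack{b,n\\ sb\equiv-n\bmod r}}\lambda_b\kappa_n\,e\Big(\frac{yn}{br}\Big).
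\]
Here $n/(br)\asymp1/Y_0$. By Mellin inversion, for $|y|\le TY_0$ we may write
\[
e\Big(\frac{yn}{br}\Big)=\int_{\bb R}c(y,t)\Big(\frac n{br}\Big)^{it}\md t,\qquad c(y,t)\ll T^3(1+|t|)^{-3}.
\]
Fix $t$ and $h=(s,r)$. Then $h|n$. Writing $(s,r,n)=h(s_1,r_1,n_1)$, the congruence becomes $s_1b\equiv-n_1\bmod r_1$, with $s_1/r_1$ a reduced fraction. By the additive large sieve \cite[Theorem 7.7]{IK} and \eqref{ms 1}, the corresponding sum has squared $\ell^2$-norm in $y$
\[
\lea(1+|t|)^\eps(TY_0+R^2)\sum_{r_1\asymp R/h}\frac{BN}h\Big(1+\frac N{hr_1}\Big)\ll(1+|t|)^\eps\,T\Delta Y_0\frac{\mc N}{h^2},
\]
where we used $R^2\le\Delta Y_0$. Minkowski's inequality in $t$ and $h\ll N$ gives \eqref{long range}.

If $Y_0\le B^{4/3}$, the proposition follows from \eqref{long range}. Otherwise we may enlarge $Y$ and assume that $B^{4/3}\le Y\le Y_0$.

Let $\Psi\ge0$ be an even Schwartz function with $\Psi\ge1$ on $[-1,1]$ and with $\widehat\Psi$ supported in $[-1,1]$. Put
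\[
\Omega_b(\xi)=\sum_{\substack{n,r:\ f|r\\ \xi r\equiv n\bmod b}}\kappa_nw\Big(\frac rR\Big),\qquad\text{so that}\qquad F(y)=\sum_b\lambda_b\sum_{\xi\bmod b}\Omega_b(\xi)e\Big(\frac{y\xi}b\Big).
\]
Poisson summation in $y$ gives
\begin{equation}\label{after Poisson}
\sum_y\Psi\Big(\frac yY\Big)|F(y)|^2=Y\sum_{b,b'}\lambda_b\ov\lambda_{b'}\sum_{(\xi,\xi')\in\bb Z^2/\bb Z(b,b')}\Omega_b(\xi)\ov{\Omega_{b'}(\xi')}\,\widehat\Psi\Big(\frac{Yl}{bb'}\Big),
\end{equation}
where $l=\xi b'-\xi'b$.

Let $C_0$ be a large constant. Let $\rho$ be a fixed even smooth function of compact support that equals $1$ on $[-C_0,C_0]$. We split \eqref{after Poisson} by inserting the factors $\rho(Y_0l/bb')$ and $1-\rho(Y_0l/bb')$.

Reversing the Poisson summation, the first part equals $\sum_y\Psi_0(y)|F(y)|^2$, where
\[
\Psi_0(y)=Y\int_{\bb R}\widehat\Psi(Y\tau)\rho(Y_0\tau)e(y\tau)\md\tau\ll\frac Y{Y_0}\Big(1+\frac{|y|}{Y_0}\Big)^{-10}.
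\]
By \eqref{long range} this part is $\lea\Delta\mc NY$.

In the second part we restrict to a dyadic range $H\le|l|<2H$. Only the ranges with
\begin{equation}\label{range of H}
\frac{C_0NB}R\ll H\ll\frac{B^2}Y
\end{equation}
occur. To $(\xi,\xi')$ we attach the lattice
\[
\Lambda=\bb Z(\xi,\xi')+\bb Z(b,b'),
\]
which has index $|l|$. For given $b,b'$ and a given sign of $l$, this is a bijection onto the lattices that contain $(b,b')$ as a primitive vector.

The solutions of $\xi r-sb=n$ correspond to the points $(n,u)=r(\xi,\xi')-s(b,b')$ of $\Lambda$. In the same way, the terms of $\Omega_{b'}(\xi')$ correspond to the points $(u',n')\in\Lambda$. Taking determinants with $(b,b')$, we recover
\begin{equation}\label{r from lattice}
r=\frac{nb'-ub}l,\qquad r'=\frac{u'b'-n'b}l.
\end{equation}
We have $r,r'\asymp R$. If $C_0$ is large, \eqref{range of H} and \eqref{r from lattice} therefore give
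\[
|u|,|u'|\asymp U:=\frac{HR}B,
\]
and $U/N\gg C_0$ is large enough for Lemma~\ref{lemma lattices}.

Now fix $\Lambda$, the sign of $l$, and the two points $(n,u)$ and $(u',n')$, and sum over $(b,b')$. The weight
\[
\widehat\Psi\Big(\frac{Yl}{bb'}\Big)\Big(1-\rho\Big(\frac{Y_0l}{bb'}\Big)\Big)w\Big(\frac{nb'-ub}{lR}\Big)\ov w\Big(\frac{u'b'-n'b}{lR}\Big)
\]
agrees on $b,b'\asymp B$ with an inert function of $(b/B,b'/B)$, uniformly in the fixed data. So it is an integral of $b^{it}b'^{it'}$ against a kernel that is uniformly $\lea(1+|t|)^{-2}(1+|t'|)^{-2}$.

We remove the primitivity of $(b,b')$ by M\"obius inversion, writing $(b,b')=jv$ with $v\in\Lambda$ and $j\ll B$. The expressions \eqref{r from lattice} are integer-valued linear forms on $\Lambda$. Hence the conditions $f|r$ and $f|r'$ say that $v$ lies in a certain lattice $\Lambda'$ with $f\Lambda\subset\Lambda'\subset\Lambda$. Put
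\[
S_j(\Lambda')=\sum_{(v_1,v_2)\in\Lambda'}\lambda_{jv_1}\ov\lambda_{jv_2}v_1^{it}v_2^{it'}.
\]
The dyadic range contributes
\[
\lea Y\iint\sum_{j\ll B}\ \sum_{[\bb Z^2:\Lambda]\asymp H}\nu(\Lambda)\nu'(\Lambda)\sum_{f\Lambda\subset\Lambda'\subset\Lambda}|S_j(\Lambda')|\frac{\md t\md t'}{(1+|t|)^2(1+|t'|)^2}.
\]
Each $\Lambda$ gives at most $f^4$ lattices $\Lambda'$, all of index $\ll f^2H$. Each $\Lambda'$ comes from at most $f^4$ lattices $\Lambda$. So \eqref{ms 2} yields
\[
\sum_\Lambda\Big(\sum_{\Lambda'}|S_j(\Lambda')|\Big)^2\lea f^{10}H\,\frac{B^2}{j^2}\,(1+|t|+|t'|)^\eps.
\]
We apply Cauchy--Schwarz and Lemma~\ref{lemma lattices}, noting that $1+NU/H=\Delta$. The dyadic range contributes
\[
\lea Y\cdot\Delta NU\cdot f^5H^{1/2}B=f^5\Delta\,YNRH^{3/2}\ll f^5\Delta\,BNR\cdot\frac{B^2}{Y^{1/2}},
\]
by \eqref{range of H}. Since $Y\ge B^{4/3}$, we have $B^2/Y^{1/2}\le B^{4/3}$, and the proposition follows.
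\end{proof}

\section{The off-diagonal terms}

Fix $1<\theta<3/2$ and put $\eta=(3-2\theta)/4$. Let $\lambda,\lambda'$ be admissible of lengths $A,B\ll Q^\theta$. Let $w,w_1,w_2$ be inert, and suppose that $N_1N_2\lea Q$. Put $X_1=N_1A$, $X_2=N_2B$ and
\[
u_m=\sum_{n_1a=m}\lambda_aw_1\Big(\frac{n_1}{N_1}\Big),\qquad u'_n=\sum_{n_2b=n}\lambda'_bw_2\Big(\frac{n_2}{N_2}\Big).
\]
For a function $\Xi$ of two positive integers we write
\[
\langle\Xi(m,n)\rangle=\frac1{\sqrt{X_1X_2}}\sum_{m,n}u_mu'_n\,\Xi(m,n).
\]
The aim of this section is to show that only the terms $m=n$ survive the average over the family.

\begin{proposition}\label{prop off-diagonal}
There is $\delta=\delta(\theta)>0$ such that
\[
\sum_qw\Big(\frac qQ\Big)\sideset{}{^+}\sum_{\chi\bmod q}\langle\chi(m)\ov\chi(n)\rangle=\frac12\sum_qw\Big(\frac qQ\Big)\varphi^*(q)\,\langle\one_{m=n}\one_{(m,q)=1}\rangle+O(Q^{2-\delta}).
\]
\end{proposition}

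We first record what GRH gives for a single modulus.

\begin{lemma}\label{lemma single modulus}
For positive integers $c,f,D$ with $f|D$, and real $t,t'$,
\[
\big\langle(f,m)\one_{(mn,c)=1}\one_{D|m\mp n}\,m^{it}n^{it'}\big\rangle\lea\Big(1+\frac{f\sqrt Q}D\Big)(1+|t|+|t'|)^\eps.
\]
\end{lemma}

\begin{proof}
Sort the terms by $g=(m,D)=(n,D)$, so that $(f,m)=(f,g)$. Detect the congruence $m/g\equiv\pm n/g$ with characters $\psi$ modulo $D/g$.

In the sum over $m=n_1a$, put $g_1=(g,a)$ and $g_2=g/g_1$. Then $g|m$ is equivalent to $g_2|n_1$, and $g_1=(g,a)$ is equivalent to $g_1|a$ and $(a/g_1,g_2)=1$. So \eqref{GRH one} and \eqref{admissible} give
\[
\sum_{(m,c)=1}u_{gm}\psi(m)m^{it}\lea(X_1/g)^{1/2}(1+\delta_\psi N_1^{1/2})(1+|t|)^\eps,
\]
and likewise for $u'$. Apart from the factor involving $t$ and $t'$, the total is
\[
\lea\sum_{g|D}\frac{(f,g)}g\Big(1+\frac{\sqrt{N_1N_2}}{\varphi(D/g)}\Big)\lea1+\frac{f\sqrt Q}D.\qedhere
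\]
\end{proof}

\subsection{Reduction to congruence sums}
We now begin the proof of Proposition~\ref{prop off-diagonal}. By symmetry we may assume that $X_1\le X_2$. We have the identities
\[
\sideset{}{^+}\sum_{\chi\bmod q}\chi(m)\ov\chi(n)=\frac12\one_{(mn,q)=1}\sum_\pm\sum_{\substack{cD=q\\ D|m\mp n}}\mu(c)\varphi(D)
\]
and
\[
\varphi(D)\one_{(m,D)=1}=\sum_{fd=D}\mu(f)(f,m)\,d.
\]
When $D|m\mp n$, the conditions $(m,D)=1$ and $(n,D)=1$ are equivalent. So the left-hand side of the proposition equals
\begin{equation}\label{expanded}
\frac12\sum_\pm\sum_{c,f,d}\mu(c)\mu(f)\,d\,w\Big(\frac{cfd}Q\Big)\big\langle(f,m)\one_{(mn,c)=1}\one_{fd|m\mp n}\big\rangle.
\end{equation}
The terms with $m\mp n=0$ add up to the main term of the proposition.

Let $C$ be a small power of $Q$, chosen at the end. By Lemma~\ref{lemma single modulus}, the part of \eqref{expanded} with $cf>C$ is
\[
\lea\sum_{cf>C}\ \sum_{d\asymp Q/cf}d\Big(1+\frac{\sqrt Q}d\Big)\lea\frac{Q^2}C+Q^{3/2}.
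\]
The part of the main term with $cf>C$ satisfies the same bound, since $\langle(f,m)\one_{(m,c)=1}\one_{m=n}\rangle\lea1$ by the divisor bound.

It remains to treat squarefree $c,f$ with $cf\le C$, and $m\mp n\ne0$. Put $D_0=Q/(cf)$ and $w_0(x)=xw(x)$, and write $|m\mp n|=dr$ with $f|r$. We will show that
\begin{equation}\label{goal}
\mc T:=D_0\sum_{\substack{r\ge1\\ f|r}}\Big\langle(f,m)\one_{(mn,c)=1}\one_{r|m\mp n}\,w_0\Big(\frac{|m\mp n|}{rD_0}\Big)\Big\rangle\lea C^{O(1)}Q^{2-\eta}.
\end{equation}
This proves the proposition once $C$ is a small enough power of $Q$.

\subsection{The case $X_2\le Q^{2-\eta}$}
Here we pass to the complementary divisor $r$, as in the asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS11,CIS12}. Only $r\ll X_2/D_0$ occur.

We must separate $m$ and $n$ in the weight $w_0$, which we multiply by fixed smooth cutoffs to $m\asymp X_1$ and $n\asymp X_2$. If the weight involves $m+n$, or if $X_1/X_2$ is less than a small constant, then only $rD_0\asymp X_2$ occurs and the weight is inert.

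Otherwise put $T=X_2/(rD_0)\gg1$ and use the coordinates $x=\log(m/n)$ and $\log n$. The weight is supported on $|x|\ll1/T$. Each derivative in $x$ costs a factor $T$, and derivatives in $\log n$ cost nothing. So it is an integral of $(m/n)^{it}n^{it'}$ against a kernel that is
\[
\lea T^{-1}(1+|t|/T)^{-2}(1+|t'|)^{-2}.
\]
In both cases the separation costs $\lea1$. By Lemma~\ref{lemma single modulus},
\[
\mc T\lea D_0\sum_{r\ll X_2/D_0}\Big(1+\frac{f\sqrt Q}r\Big)\lea X_2+Q^{3/2},
\]
which gives \eqref{goal}.

\subsection{The case $X_2>Q^{2-\eta}$}
Since $X_1X_2\lea Q^{1+2\theta}=Q^{4-4\eta}$, we now have
\begin{equation}\label{sizes}
X_1\lea Q^{-2\eta}X_2,\qquad N_1\lea\frac{QB}{X_2}\ll Q^{1/2-\eta}.
\end{equation}
In particular $n$ is much larger than $m$, and we are counting solutions of
\[
n_2b\mp n_1a=dr,\qquad d\asymp D_0,\quad r\asymp R:=X_2/D_0,\quad f|r.
\]

We first dispose of the conditions involving $c$ and $f$, at a cost $C^{O(1)}$. As $f$ is squarefree, $(f,m)$ is determined by $(f,a)$ and $(f,n_1)$, and we fix these two numbers. The conditions on $a$ and $b$ are absorbed into $\lambda$ and $\lambda'$, which remain admissible. Those on $n_1$ are absorbed, together with $w_1$, into a coefficient $\kappa_{n_1}\lea1$. The condition $(n_2,c)=1$ is removed by M\"obius inversion over $c'|(n_2,c)$, and the factor $c'$ is moved from $n_2$ to $b$. This replaces $B,N_2$ by $c'B,N_2/c'$. It preserves $X_2$ and the admissibility of $\lambda'$.

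From now on we write $n$ for $n_1$ and $N$ for $N_1$. We have
\begin{equation}\label{sizes 2}
B\ll CQ^\theta,\qquad\frac{NR}B=\frac{N_1N_2}{D_0}\lea C,\qquad N\ll R.
\end{equation}

Eliminating $n_2$ leaves the congruence $dr\equiv\mp an\bmod b$ and the weight $w_2((dr\pm an)/(bN_2))$. On the ranges of the variables, this weight agrees with an inert function of $d/D_0$, $r/R$, $a/A$, $n/N$ and $b/B$. We separate the variables and keep the same names for the sequences and weights. Poisson summation in $d$ gives
\[
\sum_{dr\equiv\mp an\bmod b}w_0\Big(\frac d{D_0}\Big)=\frac{D_0}b\sum_{k\in\bb Z}\widehat w_0\Big(\frac{kD_0}b\Big)J(\mp an,k,r;b).
\]
The terms with $|k|>K:=Q^\eps B/D_0$ are negligible. The variables $k$ and $b$ are separated by the identity
\[
\frac{D_0}b\widehat w_0\Big(\frac{kD_0}b\Big)=\frac{D_0}B\int_{x\asymp1}w_0\Big(\frac{xb}B\Big)e\Big(-\frac{xkD_0}B\Big)\md x.
\]
It therefore suffices to bound
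\begin{equation}\label{def T'}
\mc T'=\frac{D_0^2}{B\sqrt{X_1X_2}}\sum_{|k|\le K}\sigma_k\sum_{a,n,b}\lambda_a\kappa_n\lambda'_b\sum_{f|r}w_3\Big(\frac rR\Big)J(\mp an,k,r;b),
\end{equation}
where $|\sigma_k|\le1$ and $w_3$ is inert.

Put $J^*(z,r;b)=\one_{(r,b)=1}e(z\ov r/b)$. Solving the congruence in \eqref{def J} gives the first of the following identities, in which only $g=(r,b)$ can contribute. The second follows from it by M\"obius inversion:
\begin{align}
J(y,n,r;b)&=\sum_{g|(y,n,r,b)}g\,J^*\Big(\frac{yn}{g^2},\frac rg;\frac bg\Big),\label{J to J*}\\
J^*(yn,r;b)&=\sum_{h|(y,n,r,b)}\mu(h)h\,J\Big(\frac yh,\frac nh,\frac rh;\frac bh\Big).\label{J* to J}
\end{align}

\emph{The term $k=0$.} We have $J(\mp an,0,r;b)=g\one_{g|an}$ with $g=(r,b)$. For fixed $r$, $n$ and $g|r$, admissibility gives
\[
\sum_{(b,r)=g}\lambda'_b\lea\Big(\frac Bg\Big)^{1/2},\qquad\sum_{a:\ g|an}\lambda_a\lea\Big(\frac{A(g,n)}g\Big)^{1/2}.
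\]
So the contribution to \eqref{def T'} is
\[
\lea\frac{D_0^2}{B\sqrt{X_1X_2}}\sqrt{AB}\,RN=D_0\sqrt{N_1N_2}\lea Q^{3/2}.
\]

\emph{The terms $k\ne0$.} We want to join $k$ and $a$ into a single variable. Apply \eqref{J to J*}, and write $g=g_1g_2$ with $g_1=(g,a)$. Then
\[
a=g_1a',\qquad(a',g_2)=1,\qquad g_2|n,\qquad k=gk',
\]
and the summand involves $J^*(\mp k'a'\cdot n/g_2,\,r/g;\,b/g)$. Apply \eqref{J* to J} to the two factors $\mp k'a'$ and $n/g_2$. The sum over $k\neq0$ in \eqref{def T'} becomes
\begin{equation}\label{regrouped}
\sum_{g_1,g_2,h}\mu(h)\,gh\sum_{y\ne0}c_yF(y),\qquad c_y=\sum_{\substack{\mp k'a'=hy\\ (a',g_2)=1,\ |gk'|\le K}}\sigma_{gk'}\lambda_{g_1a'}\lea1.
\end{equation}
Here $F$ is the function of Proposition~\ref{prop core}, formed with the sequences $(\lambda'_{ghb})$ and $(\kappa_{g_2hn})$, with $f/(f,gh)$ in place of $f$, and with the lengths
\[
B'=\frac B{gh},\qquad N'=\frac N{g_2h},\qquad R'=\frac R{gh}.
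\]
The coefficients $c_y$ are supported on $|y|\ll Y':=KA/(gg_1h)$. We may assume that $B',N',R',Y'\gg1$, since otherwise the sum is empty.

By \eqref{sizes},
\[
\frac{Y'N'}{B'R'}=\frac{KAN}{BR}=\frac{Q^\eps X_1}{X_2}\lea Q^{-2\eta},
\]
so Proposition~\ref{prop core} applies. By \eqref{sizes 2} its parameter $\Delta$ is $\lea C$, and $R'+N'\ll R$. We also have
\[
Y'N'=\frac{KAN}{(gh)^2},\qquad Y'+B'^{4/3}\le\frac{KA+B^{4/3}}{gh}.
\]
By Cauchy--Schwarz, the term $(g_1,g_2,h)$ of \eqref{regrouped} is
\[
\lea C^{O(1)}gh\,\big(Y'B'N'R\,(Y'+B'^{4/3})\big)^{1/2}\ll\frac{C^{O(1)}}{gh}\big(KANBR\,(KA+B^{4/3})\big)^{1/2}.
\]
The sum of $1/(gh)$ over $g_1,g_2,h$ is $\lea1$, and $KANBR\lea X_1X_2B^2/D_0^2$. So the terms $k\ne0$ contribute
\[
\lea C^{O(1)}D_0(KA+B^{4/3})^{1/2}\lea C^{O(1)}Q\big(Q^{2\theta-1}+Q^{4\theta/3}\big)^{1/2}\ll C^{O(1)}Q^{2-4\eta/3}
\]
to \eqref{def T'}. This proves \eqref{goal}, and with it Proposition~\ref{prop off-diagonal}. \qed

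\section{The diagonal terms}

We now assemble the mollified moment. For use in the proof of Theorem~\ref{theorem UI} we include a twist $\chi(h)\ov\chi(k)$, where either $h=k=1$ or $h$ and $k$ are distinct primes not exceeding $Q$.

Throughout this section $z_1,z_2\ll1$, $|z_1+z_2|\gg1$ and $\alpha_j=z_j/\LL$. Define sequences $\lambda$ and $\lambda'$, supported on the multiples of $h$ and of $k$ respectively, by
\[
\lambda_{ha}=\mu(a)\Phi\Big(\frac{\log a}\LL\Big),\qquad\lambda'_{kb}=\mu(b)\ov\Phi\Big(\frac{\log b}\LL\Big).
\]
Put $\Gamma_{\bb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and
\begin{align*}
\mc Z_q(\alpha_1,\alpha_2)&=\sqrt{hk}\,\zeta_q(1+\alpha_1+\alpha_2)\sum_{(ab,q)=1}\frac{\lambda_a\lambda'_b\,(a,b)^{1+\alpha_1+\alpha_2}}{a^{1+\alpha_2}b^{1+\alpha_1}},\\
\mc X_q&=q^{-\alpha_1-\alpha_2}\prod_{j=1}^2\frac{\Gamma_{\bb R}(\frac12-\alpha_j)}{\Gamma_{\bb R}(\frac12+\alpha_j)}=e^{-z_1-z_2}+o(1).
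\end{align*}

\begin{proposition}\label{prop twisted}
Suppose that $\lambda$ and $\lambda'$ are supported in $[1,Q^\theta]$, where $1<\theta<3/2$. There is $\delta=\delta(\theta)>0$ such that
\begin{multline*}
\bb E\big[L(\half+\alpha_1,\chi)L(\half+\alpha_2,\ov\chi)|M(\chi)|^2\chi(h)\ov\chi(k)\big]\\
=\bb E\big[\mc Z_q(\alpha_1,\alpha_2)+\mc X_q\mc Z_q(-\alpha_2,-\alpha_1)\big]+O(Q^{-\delta}\sqrt{hk}).
\end{multline*}
\end{proposition}

\begin{proof}
The approximate functional equation (see \cite[Theorem 5.3]{IK}) gives
\[
L(\half+\alpha_1,\chi)L(\half+\alpha_2,\ov\chi)=\mc A(\alpha_1,\alpha_2)+\mc X_q\mc A(-\alpha_2,-\alpha_1),
\]
where
\begin{align*}
\mc A(\alpha_1,\alpha_2)&=\sum_{n_1,n_2}\frac{\chi(n_1)\ov\chi(n_2)}{n_1^{1/2+\alpha_1}n_2^{1/2+\alpha_2}}\cdot\frac1{2\pi i}\int_{(1)}\mc G(s)\Big(\frac q{n_1n_2}\Big)^s\frac{\md s}s,\\
\mc G(s)&=e^{s^2}\Big(1-\frac{4s^2}{(\alpha_1+\alpha_2)^2}\Big)\prod_{j=1}^2\frac{\Gamma_{\bb R}(\frac12+\alpha_j+s)}{\Gamma_{\bb R}(\frac12+\alpha_j)}.
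\end{align*}
The two terms are treated in the same way, so consider the first.

The range $n_1n_2>Q^{1+\eps}$ is negligible. Multiply by $|M(\chi)|^2\chi(h)\ov\chi(k)$, insert smooth dyadic partitions of unity in $n_1,n_2,a,b$, and separate the variables. We obtain $O(\LL^4)$ sums of the shape treated in Proposition~\ref{prop off-diagonal}, each multiplied by a factor $\lea\sqrt{hk}$. The diagonal terms $n_1a=n_2b$ recombine to
\[
\frac12\sum_qW\Big(\frac qQ\Big)\varphi^*(q)\cdot\frac1{2\pi i}\int_{(1)}\mc G(s)q^s\mc Z_q(\alpha_1+s,\alpha_2+s)\frac{\md s}s.
\]

Move the contour to $\Re(s)=-1/4$. The zero of $\mc G$ cancels the pole of $\zeta_q$, so the only residue is $\mc Z_q(\alpha_1,\alpha_2)$. On the new line, M\"obius inversion gives $(a,b)^{1+\alpha_1+\alpha_2+2s}=\sum_{d|(a,b)}c_d$ with $c_d\lea d^{1/2}$. By \eqref{admissible}, the sums over the multiples $a$ and $b$ of $d$ are each $\lea d^{-3/4}(1+|s|)^\eps$. So the new integral is $\lea Q^{-1/4}\sqrt{hk}$.

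Finally, the number of even primitive characters modulo $q$ is $\frac12\varphi^*(q)+O(1)$. The error here is harmless, because $\mc Z_q(\alpha_1,\alpha_2)\lea\sqrt{hk}$ by a trivial estimate.
\end{proof}

The evaluation of $\mc Z_q$ is standard. We use the Fourier-analytic method of \cite[Appendix D]{GT10}.

\begin{lemma}\label{lemma main term}
Uniformly for $Q<q<2Q$, we have
\[
\mc Z_q(\alpha_1,\alpha_2)=\frac1{z_1+z_2}\int_0^\infty(\Phi'-z_2\Phi)(\ov\Phi'-z_1\ov\Phi)\md v+o(1)
\]
if $h=k=1$, and
\[
\mc Z_q(\alpha_1,\alpha_2)\ll\frac{\log h\,\log k}{\LL^2\sqrt{hk}}
\]
if $h$ and $k$ are distinct primes.
\end{lemma}

\begin{proof}
We may assume that $(hk,q)=1$, since otherwise $\mc Z_q=0$. Fix $c_0>|z_1|+|z_2|+1$. Put $z=c_0+i\xi$, $z'=c_0+i\xi'$, $s=z/\LL$ and $s'=z'/\LL$. There are Schwartz functions $\phi,\tilde\phi$ with
\begin{equation}\label{Fourier}
\Phi(v)=\int_{\bb R}\phi(\xi)e^{-zv}\md\xi,\qquad\ov\Phi(v)=\int_{\bb R}\tilde\phi(\xi')e^{-z'v}\md\xi'.
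\end{equation}
Then $\mc Z_q$ is the integral of $\phi(\xi)\tilde\phi(\xi')$ against an Euler product. The primes not dividing $q'=qhk$ contribute
\[
\mc P=\zeta_{q'}(1+\alpha_1+\alpha_2)\prod_{p\nmid q'}\Big(1-\frac1{p^{1+s+\alpha_2}}-\frac1{p^{1+s'+\alpha_1}}+\frac1{p^{1+s+s'}}\Big).
\]
We always have $\mc P\ll\LL^{O(1)}$. For $|\xi|,|\xi'|\le\LL^{1/2}$ we claim that
\begin{equation}\label{Euler}
\mc P\sim\frac{\zeta(1+\alpha_1+\alpha_2)\zeta(1+s+s')}{\zeta(1+s+\alpha_2)\zeta(1+s'+\alpha_1)}\sim\frac{(z+z_2)(z'+z_1)}{(z_1+z_2)(z+z')}.
\end{equation}
Indeed, all the shifts are $O(\LL^{-1/2})$, and the local factors of $\mc P$ and of the zeta quotient agree when the shifts vanish. Their ratio is $1+O(\LL^{-1/2}p^{-3/2})$ for $p\nmid q'$, and $1+O(\LL^{-1/2}p^{-1}\log p)$ for $p|q'$. Since $\sum_{p|q'}p^{-1}\log p\ll\log\LL$, the claim follows.

For $h=k=1$ we insert \eqref{Euler}, write $(z+z')^{-1}=\int_0^\infty e^{-(z+z')v}\md v$, and use \eqref{Fourier}. This gives the first assertion.

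If $h$ and $k$ are distinct primes, the local factor at $p=h$, including $\sqrt h$, is
\[
\frac{(p^{-\alpha_2}-p^{-s'})(1-p^{-1-s-\alpha_2})}{\sqrt p\,(1-p^{-1-\alpha_1-\alpha_2})}\ll\frac{(1+|\xi'|)\log p}{\LL\sqrt p}.
\]
The factor at $p=k$ is similar. By \eqref{Euler} and the trivial bound, $\mc P\ll(1+|\xi|+|\xi'|)^{O(1)}$ for all $\xi,\xi'$. This gives the second assertion.
\end{proof}

\section{Proofs of Theorems~\ref{theorem moment} and~\ref{theorem UI}}

\subsection{Proof of Theorem~\ref{theorem moment}}
Suppose first that $|z_1+z_2|\gg1$, and put
\[
\mc I=\int_0^\infty(\Phi'+z_1\Phi)(\ov\Phi'+z_2\ov\Phi)\md v.
\]
Since $\int_0^\infty(|\Phi|^2)'\md v=-|\Phi(0)|^2$, the integral in Lemma~\ref{lemma main term} equals $\mc I+(z_1+z_2)|\Phi(0)|^2$. By Proposition~\ref{prop twisted} and Lemma~\ref{lemma main term}, the moment tends to
\[
\frac{\mc I+(z_1+z_2)|\Phi(0)|^2}{z_1+z_2}-\frac{e^{-z_1-z_2}\,\mc I}{z_1+z_2}=|\Phi(0)|^2+\mc I\int_0^1e^{-(z_1+z_2)u}\md u.
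\]
The convergence is uniform on the circle $|z_1+z_2|=1$. Both sides are entire in $z_2$, so the maximum principle gives the result inside this circle as well. \qed

\subsection{Proof of Theorem~\ref{theorem UI}}
We construct a quantity $\mc H(\chi)$ from short sums over primes, with two properties. It bounds $I(\chi)$ pointwise, and $\bb E[I(\chi)\mc H(\chi)^2]\ll1$.

Choose $1<\theta<3/2$ with $\Phi$ supported in $(-\infty,\theta)$, and let $\delta$ be as in Proposition~\ref{prop twisted}. Let $x=Q^{\eta_1}$, where $\eta_1>0$ is so small that $6\eta_1\le\min(\delta,1)$ and $\Phi$ is supported in $(-\infty,\theta-3\eta_1)$. Implied constants may depend on $\eta_1$, $\omega$ and $\Phi$. Put $\sigma_1=\frac12+\frac2{\log x}$ and $s_\xi=\sigma_1+i\xi/\LL$.

We use Selberg's approximate formula \cite[\S5]{Sel46}; see also \cite[\S4]{HZ25}. Under GRH it states that there are weights $0\le\Lambda_x(n)\le\Lambda(n)$, where $\Lambda$ is von Mangoldt's function, such that for $\sigma\ge\sigma_1$,
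\[
\frac{L'}L(\sigma+it,\chi)+\sum_{n<x^3}\frac{\Lambda_x(n)\chi(n)}{n^{\sigma+it}}\ll x^{1/4-\sigma/2}\bigg(\Big|\sum_{n<x^3}\frac{\Lambda_x(n)\chi(n)}{n^{\sigma_1+it}}\Big|+\log q(|t|+1)\bigg).
\]
Integrating over $\sigma\ge\sigma_1$ gives
\begin{equation}\label{log L}
\log|L(s_\xi,\chi)|=\Re\,P(\xi)+O\big(|P'(\xi)|+\log(2+|\xi|)\big),\qquad P(\xi)=\sum_{2\le n<x^3}\frac{\Lambda_x(n)\chi(n)}{n^{s_\xi}\log n}.
\end{equation}
Define $\mc H=\mc H(\chi)\ge0$ by
\[
\mc H^2=\int_{\bb R}\big(|P(\xi)-P(0)|^2+|P'(\xi)|^2+|P''(\xi)|^2\big)\frac{\md\xi}{(1+|\xi|)^{4/3}}.
\]
Sobolev's inequality on $[\xi,\xi+1]$ shows that
\begin{equation}\label{Sobolev}
|P(\xi)-P(0)|+|P'(\xi)|\ll\mc H\,(1+|\xi|)^{2/3}.
\end{equation}

We first prove the pointwise bound. Use \eqref{Fourier} with a large $c_0$, and move the contour to $c_0=2/\eta_1$, as GRH allows. This gives
\[
M(\chi)=\int_{\bb R}\frac{\phi(\xi)}{L(s_\xi,\chi)}\md\xi,
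\]
where $\phi(\xi)\ll\exp(-|\xi|^{3/4})$ by \eqref{Gevrey}. By GRH and the Hadamard product, the modulus of the completed $L$-function increases with $\Re(s)$ for $\Re(s)\ge1/2$. Hence $L(\frac12+i\omega/\LL,\chi)\ll|L(s_\omega,\chi)|$. Combining this with \eqref{log L} and \eqref{Sobolev}, we find constants $C_1,C_2$ such that
\begin{equation}\label{pointwise}
I(\chi)^{1/2}\ll\int_{\bb R}\exp\big(C_1(1+\mc H)(1+|\xi|)^{2/3}-|\xi|^{3/4}\big)\md\xi\ll\exp\big(C_2(1+\mc H)^9\big).
\end{equation}

We next bound $\bb E[I\mc H^2]$. Theorem~\ref{theorem moment} gives $\bb E[I]\ll1$. For distinct primes $p,p'<x^3$, Proposition~\ref{prop twisted} and Lemma~\ref{lemma main term} give
\begin{equation}\label{two primes}
\bb E[I(\chi)\chi(p)\ov\chi(p')]\ll\frac{\log p\,\log p'}{\LL^2\sqrt{pp'}}+Q^{-\delta}\sqrt{pp'}.
\end{equation}
Here we took $z_1=i\omega$ and $|z_1+z_2|=1$, and then used the maximum principle in $z_2$.

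Each of $P(\xi)-P(0)$, $P'(\xi)$ and $P''(\xi)$ has the form $\mc D=\sum_nc_n\chi(n)n^{-1/2}$. The sum runs over prime powers $n<x^3$, the coefficients do not depend on $\chi$, and
\[
c_n\ll\min\Big(1,\frac{(1+|\xi|)\log n}\LL\Big).
\]
By Mertens' estimates, the squares and higher powers of primes contribute $O(\log(2+|\xi|))$ to $\mc D$ for every $\chi$. We expand the square of the sum over primes and apply \eqref{two primes}. This gives
\[
\bb E[I|\mc D|^2]\ll\log^2(2+|\xi|)+\sum_{p<x^3}\frac{|c_p|^2}p+\Big(\sum_{p<x^3}\frac{\log p}{p\LL}\Big)^2+x^6Q^{-\delta}\ll\log^2(2+|\xi|).
\]
Integrating against $(1+|\xi|)^{-4/3}$, we obtain $\bb E[I\mc H^2]\ll1$.

Finally, if $V$ is large and $I(\chi)>V$, then \eqref{pointwise} forces $\mc H\gg(\log V)^{1/9}$. Therefore
\[
\bb E[I\one_{I>V}]\ll(\log V)^{-2/9}\,\bb E[I\mc H^2]\ll(\log V)^{-2/9}
\]
uniformly for large $Q$. This proves Theorem~\ref{theorem UI}. \qed

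\begin{thebibliography}{IwaSar99}

\bibitem[Atk48]{Atk48} F. V. Atkinson, \emph{A mean value property of the Riemann zeta-function}, J. London Math. Soc. \textbf{23} (1948), 128--135.

\bibitem[Ban26]{Ban26} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem[CIS11]{CIS11} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{Asymptotic large sieve}, arXiv:1105.1176.

\bibitem[CIS12]{CIS12} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{Small gaps between zeros of twisted $L$-functions}, Acta Arith. \textbf{155} (2012), 353--371.

\bibitem[CIS19]{CIS19} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{The mean square of the product of a Dirichlet $L$-function and a Dirichlet polynomial}, Funct. Approx. Comment. Math. \textbf{61} (2019); arXiv:1808.02879.

\bibitem[CS07]{CS07} J. B. Conrey and N. C. Snaith, \emph{Applications of the $L$-functions ratios conjectures}, Proc. London Math. Soc. \textbf{94} (2007), 594--646.

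\bibitem[DPR23]{DPR23} S. Drappeau, K. Pratt and M. Radziwi\l\l, \emph{One-level density estimates for Dirichlet $L$-functions with extended support}, Algebra Number Theory \textbf{17} (2023), 805--830.

\bibitem[GT10]{GT10} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

\bibitem[HZ25]{HZ25} G. Hiary and T. Zhao, \emph{Unconditional estimates on the argument of Dirichlet $L$-functions with applications to low-lying zeros}, arXiv:2512.14907v1.

\bibitem[HuRu03]{HuRu03} C. P. Hughes and Z. Rudnick, \emph{Linear statistics of low-lying zeros of $L$-functions}, Q. J. Math. \textbf{54} (2003), 309--333.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem[IwaSar99]{IwaSar99} H. Iwaniec and P. Sarnak, \emph{Dirichlet $L$-functions at the central point}, Number Theory in Progress, Vol. 2, de Gruyter, 1999, 941--952.

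\bibitem[Ji26]{Ji26} X. Ji, \emph{Low-lying zeros on the critical line for families of Dirichlet $L$-functions}, arXiv:2605.09282.

\bibitem[KS99]{KS99} N. M. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[Liu26]{Liu26} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

\bibitem[MV07]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem[Sel42]{Sel42} A. Selberg, \emph{On the zeros of Riemann's zeta-function}, Skr. Norske Vid. Akad. Oslo I (1942), no. 10.

\bibitem[Sel46]{Sel46} A. Selberg, \emph{Contributions to the theory of Dirichlet's $L$-functions}, Skr. Norske Vid. Akad. Oslo I (1946), no. 3.

\bibitem[Zha26]{Zhao2} T. Zhao, \emph{Conditional estimates on the argument of Dirichlet $L$-functions with applications to low-lying zeros}, Bull. London Math. Soc. \textbf{58} (2026).

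\end{thebibliography}

\end{document}
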